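\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},noitemsep}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\para}[1]{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem. #1.} }
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
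\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ht}{ht}

\title{Stability and Frobenius depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study semistability of principal bundles under a homomorphism of possibly disconnected reductive groups in characteristic $p$. To a bundle we attach a rational cocharacter that records, for each simple factor, the first unstable Frobenius pull-back. We prove that semistability is preserved if the degree is adapted and the image of this cocharacter pairs with every root to less than $1$. This inequality is optimal when $p$ is at least the Coxeter number of the source and is good for the target. In every characteristic we also determine which representations of a simple group are unstable on all bundles of a given depth. It follows that no fixed number of Frobenius pull-backs controls tensor products. The main tool is a filtration of maximal degree among those that are transverse for all differential operators.
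\end{abstract}

\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

Let $f\colon G\to H$ be a homomorphism of possibly disconnected reductive groups over an algebraically closed field $k$. In characteristic $0$, Fernandez Herrero and Ib\'a\~nez N\'u\~nez \cite[Thm.~1.1.1]{FI} proved that a semistable $G$-bundle $E$ on a curve induces a semistable $H$-bundle $E(H)$ exactly when its degree $d_E$ is \emph{$f$-adapted}, that is, when $f(d_E)$ is central in $H^\circ$. In this paper $k$ has characteristic $p>0$, where that statement is false, and the base is a polarized normal projective variety $X$ of any dimension.

The correction that is needed is expressed by one cocharacter. Let $G_1,\dots,G_s$ be the simple factors of the adjoint group of $G^\circ$, and let $\rho_j^\vee$ be half the sum of the positive coroots of $G_j$. The \emph{depth} $n_j$ of $E$ at $G_j$ is the least $n$ such that the $n$-th Frobenius pull-back of the induced $G_j$-bundle is not semistable, or $\infty$ if there is none (Definition~\ref{def:depth}). We put
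\[\delta_E=\sum_j p^{-n_j}\rho_j^\vee .\]

\begin{theorem}[$=$ Theorem~\ref{thm:main}]\label{thm:A}
Let $E$ be a $G$-bundle on $X$.
\begin{enumerate}
\item If $d_E$ is not $f$-adapted, then $E(H)$ is not semistable.
\item Suppose that $d_E$ is $f$-adapted, that $E$ is semistable, and that $\langle\beta,\delta_E\rangle<1$ for every weight $\beta$ of $G^\circ$ on $\h=\operatorname{Lie}H$. Then $E(H)$ is semistable.
\end{enumerate}
\end{theorem}

There is no hypothesis on $p$. Write $h(f)=\max_\beta\langle\beta,\rho^\vee\rangle$, where $\rho^\vee=\sum\rho_j^\vee$. For $H=\GL(V)$ this is the usual height $\Ht(V)=\max\langle\chi,2\rho^\vee\rangle$, taken over the weights $\chi$ of $V$. For a bundle of adapted degree, the theorem gives
\[F^{N*}E\text{ semistable and }h(f)<p^{N+1}\quad\Longrightarrow\quad E(H)\text{ semistable}\]
(Corollary~\ref{cor:uniform}). Example~\ref{ex:tensor} spells out the statement for vector bundles.

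The closest earlier results in characteristic $p$, all for connected groups, are the following.
\begin{itemize}
\item Ramanan and Ramanathan \cite{RR} treat strongly semistable bundles, which is the case $\delta_E=0$.
\item Ilangovan, Mehta and Parameswaran \cite[Thm.~3.1]{IMP} prove the case $N=0$, $H=\GL(V)$ of the displayed implication. Langer \cite[\S8]{La1} bounds the instability of $E(H)$ in general.
\item Coiai and Holla \cite{CH} show that some $N$ depending only on the representation suffices. Gurjar and Mehta \cite{GM} and Li \cite{Li} give explicit values of $N$ by bounding the field of definition of Kempf's parabolic. For a representation of a general linear group of dimension $m$ and degree $e$, Li's value is $\max_r\binom mr\log_p(er)$. Ours is $\lfloor\log_p\Ht(V)\rfloor$.
\end{itemize}

Our second result shows that the inequality in Theorem~\ref{thm:A} is the exact one, for each homomorphism and each list of depths separately, once $p$ reaches the Coxeter number.

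\begin{theorem}[$=$ Theorem~\ref{thm:sharp}]\label{thm:B}
Suppose that $p$ is at least the Coxeter number of every $G_j$ and is a good prime for $H$. Let $n_1,\dots,n_s\in\{1,2,\dots,\infty\}$, and suppose that $\langle\beta,\sum p^{-n_j}\rho_j^\vee\rangle\ge1$ for some weight $\beta$ of $\h$. Then on some smooth projective curve there is a $G$-bundle $E$ with $d_E=0$ and depths $n_1,\dots,n_s$ such that $E(H)$ is not semistable.
\end{theorem}

Every prime is good for $\GL(V)$. For this target and depth $1$, the strictness of the height bound is remarked on by Balaji and Parameswaran \cite[\S3.1]{BP}.

We also determine, in every characteristic, when instability is forced. A dominant weight $\chi$, or the simple module $L(\chi)$, is \emph{$p^n$-restricted} if $\langle\chi,\alpha^\vee\rangle<p^n$ for all simple roots $\alpha$.

\begin{theorem}[$=$ Theorem~\ref{thm:tri}]\label{thm:C}
Let $G$ be almost simple and simply connected, let $V$ be a representation and let $1\le n<\infty$. Consider all $G$-bundles $E$ of depth $n$ on all smooth projective curves.
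\begin{enumerate}
\item If $\Ht(V)<p^n$, then $E(V)$ is always semistable.
\item If some composition factor of $V$ is not $p^n$-restricted, then $E(V)$ is never semistable.
\item In the remaining case $E(V)$ is semistable for some $E$. If $p$ is at least the Coxeter number, it is unstable for some other $E$.
\end{enumerate}
\end{theorem}

As a consequence, for all $p$ and $N$ there is a vector bundle $\mathcal E$ on a curve such that $F^{N*}\mathcal E$ is semistable and $\mathcal E\otimes\mathcal E$ is not (Corollary~\ref{cor:rank}).

\begin{remark}
Below the Coxeter number the inequality in Theorem~\ref{thm:A}(ii) need not be optimal, as $f=\mathrm{id}$ shows, and we do not determine the exact threshold there. For instance, our results place the number of Frobenius pull-backs needed for a tensor product of two bundles of rank at most $r$ between $\frac12\log_p\log_p r-O(1)$ and $\log_p(2r-2)$. The curves in Theorems~\ref{thm:B} and~\ref{thm:C}(iii) depend on the data.
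\end{remark}

The proof of Theorem~\ref{thm:A} makes no attempt to descend Kempf's parabolic. We first maximize the degree among the filtrations of $E$, over all finite covers, that satisfy a form of Griffiths transversality. The depths bound the size of the maximizer. This bound allows us to lift the symbol of the differential operators from an infinitesimal point of $G$ to a reduced family, and the argument of \cite{RR} then applies to the associated graded bundle.

Several ideas are borrowed. Our maximizer is an analogue of Simpson's gr-semistable filtration \cite{Si}, which was extended to characteristic $p$ in \cite{LSYZ,La2}. Transversality in higher level appears in \cite{LQ}. We obtain the maximizer by convexity on a building, following Cornut \cite{Co2}. Integrating infinitesimal stabilizers under a height bound is a familiar step in the theory of low height representations \cite{IMP,BDP}. The examples of Section~\ref{sec:sharp} turn filtrations into bundles on ramified covers, in the manner of Faltings and W\"ustholz \cite{FW}.

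\medskip\noindent\textbf{Notations and conventions.}
A reductive group is a smooth affine group whose neutral component is reductive. We fix a maximal torus and a Borel subgroup $T\subset B\subset G^\circ$, and write $U^-$ for the unipotent radical of the opposite Borel subgroup. Let $\mathfrak a\subset\mathbb X_*(T)_{\mathbb R}$ be the span of the coroots, and let $\omega_i\in\mathfrak a$ be the basis dual to the simple roots $\alpha_i$. For $\alpha>0$ the negative root subgroup is $x_{-\alpha}(c)=\sum_l c^lY_\alpha^{(l)}$. Products over positive roots are taken in a fixed order.

Bundles and reductions are defined outside closed subsets of codimension at least $2$. Frobenius is denoted by $F$, and $V^{[n]}$ is the $n$-th Frobenius twist of a representation, so that $E(V^{[n]})\cong F^{n*}E(V)$.

\section{Filtrations and degrees}

\subsection{Filtrations of a principal bundle}

\para{Setup}
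Let $\Omega$ be an algebraic closure of $K=k(X)$, let $K_0\subset\Omega$ be the separable closure, and put $K_n=K_0^{1/p^n}$. A \emph{cover} is the normalization of $X$ in a finite extension of $K$ inside $\Omega$. Degrees on a cover are computed with the pulled back polarization and divided by the degree of the cover. They do not change on passing to a larger cover.

Let $E$ be a $G$-bundle, and fix a point of $E(K_0)$. It selects a component $X'$ of $E/G^\circ$, which carries a $G^\circ$-bundle $E'$. For a representation $V$ of $G^\circ$ we write $E(V)$ for $E'(V)$. The chosen point identifies its fibre over $\Omega$ with $V_\Omega=V\otimes_k\Omega$.

\para{Filtered vector bundles}
Let $\cV$ be a vector bundle on a cover, with fibre $V_\Omega$ over $\Omega$. A subspace $A\subset V_\Omega$ spans a saturated subsheaf on some cover, whose degree we call $\deg A$. For a decreasing real filtration $y=(V_y^{\ge c})_c$ with jumps $c_1<\dots<c_m$, put
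\begin{equation}\label{eq:deg}
\deg y=\sum_c c\deg\gr^c_y\cV=c_1\deg\cV+\sum_{i\ge2}(c_i-c_{i-1})\deg V_y^{\ge c_i}.
\end{equation}
Any two filtrations have a common splitting. Adding the two gradings gives the filtration
\begin{equation}\label{eq:sum}
V_{y+y'}^{\ge c}=\sum_{a+b=c}V_y^{\ge a}\cap V_{y'}^{\ge b}.
\end{equation}

\begin{lemma}\label{lem:deg}
\begin{enumerate}
\item There is a constant $C$, depending only on $\cV$, such that $\deg y\le C\max|c_i|$.
\item If $\bar y$ is the filtration induced by $y$ on the graded bundle of another filtration, then $\deg y\le\deg\bar y$.
\item $\deg(y+y')\ge\deg y+\deg y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundle $\cV$ embeds in a sum of copies of a line bundle, so the degrees of subspaces are bounded above. With \eqref{eq:deg} this gives (i). The graded sheaf of a subsheaf injects into the graded sheaf of $\cV$, and saturation does not lower degrees. This gives (ii).

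For (iii), apply (ii) to $\gr_{y+y'}\cV$. On the piece $\gr^c_{y+y'}$, the subspaces $\bar y^{\ge a}$ and $\bar y'^{\,>c-a}$ are complementary, so their degrees add up to at most $\deg\gr^c_{y+y'}$. By \eqref{eq:deg}, this piece contributes at most $c\deg\gr^c_{y+y'}$ to $\deg\bar y+\deg\bar y'$. Now sum over $c$.
\end{proof}

\para{The building}
For $g\in G^\circ(\Omega)$ and $\theta\in\mathfrak a$, let $g\theta$ be the family of filtrations
\[V_{g\theta}^{\ge c}=g\bigoplus_{\langle\chi,\theta\rangle\ge c}V_\chi\otimes\Omega\]
on all representations $V$ of $G^\circ$. These families form the vectorial building $\cB=\cB(G)$ of the derived group; see \cite{Co1}. Every $\lambda\in\cB$ equals $g\theta$ for a unique dominant $\theta$, and its stabilizer is the parabolic subgroup $P_\lambda=gP_\theta g^{-1}$. We call $\lambda$ \emph{$K_n$-rational} if $gP_\theta$ is a $K_n$-point of $G^\circ/P_\theta$. The real cocharacter $g\theta g^{-1}$ is a \emph{splitting} of $\lambda$, and it identifies $\gr_\lambda V_\Omega$ with $V_\Omega$. All splittings are conjugate under the unipotent radical of $P_\lambda$.

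On $\mathbb X_*(T)_{\mathbb R}$ consider the forms $(\theta,\theta')_V=\sum_\chi\dim V_\chi\,\langle\chi,\theta\rangle\langle\chi,\theta'\rangle$. We omit the subscript when $V=\g$. This form is positive definite on $\mathfrak a$. By the Bruhat decomposition, any two elements of $\cB$ can be written as $g\theta$ and $g\theta'$ with the same $g$. We use this to define $\lambda+\lambda'$, $(\lambda,\lambda')$ and $|\lambda-\lambda'|$. These can be read off from the filtrations, so they do not depend on $g$.

\para{Degrees}
Write $\deg_V\lambda$ for the degree of the filtration of $E(V)$ defined by $\lambda$, and put $\deg=\deg_\g$. An element $g\in G^\circ(\Omega)$ defines a $B$-reduction on some cover. Let $d_g\in\mathbb X_*(T)_{\mathbb Q}$ be such that $\langle\chi,d_g\rangle$ is the degree of the line bundle attached to $\chi$. Then
\begin{equation}\label{eq:lin}
\deg_V(g\theta)=(\theta,d_g)_V\qquad\text{for $\theta$ dominant.}
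\end{equation}
The central component of $d_g$ does not depend on $g$. It is the \emph{degree} $d_E$ of $E$. It is \emph{$f$-adapted} if $f(d_E)$ is central in $H^\circ$, or equivalently if $d_E$ acts trivially on $\h$.

A reduction of $E$ on $X$ to the parabolic subgroup $P_G(\lambda)$ of a cocharacter $\lambda$ filters $E(\g)$. We call $E$ \emph{semistable} if all these filtrations have degree at most $0$. On curves these are the notions of \cite[\S\S4.2--4.3]{FI}. For $\GL_r$ one recovers slope semistability.

\subsection{Maximizing the degree}

\para{Convex sets}
Call $\cC\subset\cB$ \emph{convex} if it contains $0$ and is stable under $(\lambda,\lambda')\mapsto\frac12(\lambda+\lambda')$. Call it \emph{closed} if it has the following property: whenever $g_l\theta_l\in\cC$, the dominant elements $\theta_l$ converge to $\theta$, and $g_l\theta$ is independent of $l$, then $g_l\theta\in\cC$.

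\begin{proposition}\label{prop:max}
On a closed convex set $\cC$, the function $\Phi(\lambda)=\deg\lambda-\frac12|\lambda|^2$ has a unique maximizer.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deg}(i), $\Phi$ is bounded above and maximizing sequences are bounded. By Lemma~\ref{lem:deg}(iii),
\[\Phi\bigl(\tfrac12(\lambda+\lambda')\bigr)\ge\tfrac12\bigl(\Phi(\lambda)+\Phi(\lambda')\bigr)+\tfrac18|\lambda-\lambda'|^2 .\]
This proves uniqueness. It also shows that a maximizing sequence $\lambda_l=g_l\theta_l$, with $\theta_l$ dominant, satisfies $|\lambda_l-\lambda_{l'}|\to0$.

We may assume that $\theta_l\to\theta$. If $g_l^{-1}g_{l'}\in BvB$ with $v$ in the Weyl group, then $|\lambda_l-\lambda_{l'}|=|\theta_l-v\theta_{l'}|$. For large $l,l'$ this forces $v\theta=\theta$. Hence $\lambda=g_l\theta$ is independent of $l\gg0$, and it lies in $\cC$.

For large $l$, the filtration $\lambda_l$ of $\g_\Omega$ refines $\lambda$. So $\deg\lambda_l-\deg\lambda$ is the degree of a filtration of the fixed bundle $\gr_\lambda E(\g)$, with jumps tending to $0$. Lemma~\ref{lem:deg}(i) gives $\limsup\Phi(\lambda_l)\le\Phi(\lambda)$.
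\end{proof}

The next statement is well known; see \cite[Cor.~7.4]{Be} for curves.

\begin{corollary}\label{cor:sep}
The bundle $E$ is semistable if and only if $\deg\lambda\le0$ for all $K_0$-rational $\lambda\in\cB$.
\end{corollary}

\begin{proof}
A reduction on $X$ gives a $K_0$-rational filtration of the same degree, which proves one implication. Conversely, the $K_0$-rational filtrations form a closed convex set. If one of them has positive degree, then the maximizer $\mu=g\theta$ of $\Phi$ on this set has positive degree. By \eqref{eq:lin}, $\theta$ is the orthogonal projection of $d_g$ to the span of the face containing $\theta$, so it is rational.

The Galois group of $K_0/K$ acts on the filtrations of $E$ and preserves $\Phi$. It therefore fixes $\mu$. An integral multiple of $\mu$ then gives a $K$-point of $E/P_G(\theta)$, and hence a reduction on $X$ of positive degree.
\end{proof}

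\subsection{Kempf's filtration}

For a line $\ell$ in a representation $M_\Omega$, let $\wt(\ell,\eta)$ be the largest $c$ with $\ell\subset M_\eta^{\ge c}$. The following is the inequality of Ramanan and Ramanathan \cite[\S\S1, 3]{RR}, in the form that we need.

\begin{lemma}\label{lem:RR}
Let $V$ be a representation of $G^\circ$. To each filtration $y$ of $V_\Omega$ with integer jumps one can attach $\nu(y)\in\cB$ with the following properties.
\begin{enumerate}
\item The map $\nu$ is equivariant for $G^\circ(\Omega)$ and for $\operatorname{Aut}(\Omega/k)$.
\item The norm $|\nu(y)|$ is bounded in terms of $V$, the jumps of $y$ and their multiplicities.
\item Let $E$ be any $G^\circ$-bundle on a cover, trivialized over $\Omega$, such that $d_E$ acts trivially on $V$. Then $\deg y\le\deg\nu(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1<\dots<c_m$ be the jumps, and put $r_i=\dim V_y^{\ge c_i}$. The filtration determines a line $\ell$ in
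\[M=(\det V)^{\otimes c_1}\otimes\bigotimes_{i\ge2}(\Lambda^{r_i}V)^{\otimes(c_i-c_{i-1})},\]
and $\deg\ell=\deg y$ by \eqref{eq:deg}. By Kempf's theorem \cite{Ke}, the function $\wt(\ell,\eta)-\frac12|\eta|^2$ has a unique maximizer $\nu=\nu(y)$ on $\cB$. It has rational jumps and satisfies $\wt(\ell,\nu)=|\nu|^2$. This gives (i) and (ii).

Write $\nu=g\theta$ with $\theta$ dominant. Let $L$ and $L'$ be the centralizers of $\theta$ in $G^\circ$ and in its derived group. Let $\ell_0$ be the image of $g^{-1}\ell$ in the $\theta$-weight space $M_0$ of weight $|\theta|^2$. For a cocharacter $\eta$ of $L'_\Omega$ and small $\epsilon>0$,
\[\wt(g^{-1}\ell,\theta+\epsilon\eta)=|\theta|^2+\epsilon\wt(\ell_0,\eta).\]
Maximality gives $\wt(\ell_0,\eta)\le(\theta,\eta)$. By the Hilbert--Mumford criterion, there is a homogeneous polynomial $\varphi$ on $M_0$, of some degree $e>0$, that is nonzero on $\ell_0$ and transforms under $L'$ by the character $e(\theta,-)$.

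Passing to a component of $\varphi$ for the connected centre of $G^\circ$, we may assume that it transforms under $L$ by a character $e(\theta,-)+\zeta$, where $\zeta$ vanishes on $\mathfrak a$. Since $d_E$ acts trivially on $M$, we have $\langle\zeta,d_g\rangle=\langle\zeta,d_E\rangle=0$. Thus $\varphi$ gives a nonzero map from the $e$-th power of the subsheaf spanned by $\ell$ to a line bundle of degree $e(\theta,d_g)=e\deg\nu$. This proves (iii).
\end{proof}

\section{Transverse filtrations}

\subsection{Differential operators}

\para{Taylor expansion}\label{par:taylor}
Choose a separating transcendence basis $z_1,\dots,z_d$ of $K/k$. It is a $p$-basis of $K_0$. Put
\[\widetilde R=\Omega[t_1^{1/p^\infty},\dots,t_d^{1/p^\infty}],\qquad R=\widetilde R/(t_1,\dots,t_d).\]
The monomials $t^a$ with all $a_i\in\mathbb Z[1/p]\cap[0,1)$ form a basis of the local ring $R$. Give $t^a$ the degree $|a|=\sum a_i$. For $c\in R$ let $\val(c)$ be the least degree of a monomial occurring in $c$, with $\val(0)=\infty$.

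There is a unique homomorphism of $K_0$-algebras $\tau\colon\Omega\to R$ with $\tau(z_i^{1/p^n})=z_i^{1/p^n}+t_i^{1/p^n}$. Write $\tau(b)=\sum_a\partial_a(b)t^a$. The operators $\partial_a$ are $K_0$-linear and satisfy the Leibniz rule, and $\partial_0=1$. We have
\begin{equation}\label{eq:descent}
\partial_a b=0\text{ for all }0<|a|\le p^{-n-1}\quad\Longrightarrow\quad b\in K_n .
\end{equation}
Indeed, if $b\in K_l\setminus K_{l-1}$ with $l>n$, then the derivative of $b$ with respect to some $z_i^{1/p^l}$ is nonzero, and this derivative is the coefficient of $t_i^{1/p^l}$ in $\tau(b)$.

We let $\tau$ and $\partial_a$ act on $V_\Omega=V\otimes_k\Omega$ through the second factor.

\begin{definition}
Let $w>0$. A filtration $\lambda\in\cB$ is \emph{$w$-transverse} if
\[\partial_aV_\lambda^{\ge c}\subset V_\lambda^{\ge c-w|a|}\]
for all representations $V$ of $G^\circ$ and all $a$ and $c$. We write $\cC_w$ for the set of such filtrations.
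\end{definition}

\begin{lemma}\label{lem:convex}
The set $\cC_w$ is closed and convex.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, the sum of two $w$-transverse filtrations is $2w$-transverse. This gives convexity. Now let $g_l\theta_l\in\cC_w$ and $\lambda=g_l\theta$ be as in the definition of a closed set. Fix $V$ and $\epsilon>0$. For large $l$, each of the two filtrations is contained in the other after a shift by $\epsilon$. Hence $\partial_aV_\lambda^{\ge c}\subset V_\lambda^{\ge c-w|a|-2\epsilon}$, and we let $\epsilon\to0$.
\end{proof}

\subsection{The symbol}

\para{Root coordinates}
For $g\in G^\circ(\Omega)$, the element $\gamma=g^{-1}\tau(g)\in G^\circ(R)$ is congruent to $1$ modulo the maximal ideal. It therefore lies in the big cell:
\[\gamma=\Bigl(\prod_{\alpha>0}x_{-\alpha}(c_\alpha)\Bigr)b,\qquad \val(c_\alpha)>0,\quad b\in B(R),\quad b\equiv1 .\]

\begin{proposition}\label{prop:symbol}
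Let $\lambda=g\theta$ with $\theta=\sum m_i\omega_i$ dominant.
\begin{enumerate}
\item The filtration $\lambda$ is $w$-transverse if and only if $\langle\alpha,\theta\rangle\le w\val(c_\alpha)$ for all $\alpha>0$.
\item Suppose that this holds. Let $c'_\alpha$ be the homogeneous part of $c_\alpha$ of degree $\langle\alpha,\theta\rangle/w$, and put
\[u=g\Bigl(\prod_{\alpha>0}x_{-\alpha}(c'_\alpha)\Bigr)g^{-1}\in G^\circ(R).\]
In any representation, the coefficient of $t^a$ in $u$ is the map $\gr^c_\lambda\to\gr^{c-w|a|}_\lambda$ induced by $\partial_a$. In particular, $u$ depends only on the splitting $g\theta g^{-1}$.
\item If $\lambda$ is $w$-transverse and $m_i>wp^{-n-1}$, then $g\omega_i$ is $K_n$-rational.
\end{enumerate}
\end{proposition}

We call $u$ the \emph{symbol} of $\lambda$.

\begin{proof}
Call an element of $G^\circ(R)$ \emph{admissible} if, in every representation, its coefficient of $t^a$ has all $\theta$-weights at least $-w|a|$. Its \emph{leading part} is obtained by keeping the components of weight exactly $-w|a|$. Products of admissible elements are admissible, and leading parts multiply.

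For $v\in V$ we have $\tau(gv)=g\gamma v$. By the Leibniz rule, $\lambda$ is $w$-transverse if and only if $\gamma$ is admissible. In that case the $\partial_a$ induce $\Omega$-linear maps on $\gr_\lambda$, and these are given by the leading part of $\gamma$, conjugated by $g$.

The elements $b^{\pm1}$ are admissible, with leading part $1$. If $\langle\alpha,\theta\rangle\le w\val(c_\alpha)$, then $x_{-\alpha}(c_\alpha)=\sum c_\alpha^lY_\alpha^{(l)}$ is admissible, with leading part $x_{-\alpha}(c'_\alpha)$. This proves sufficiency in (i), and it proves (ii).

Conversely, suppose that $\gamma$ is admissible. Then so is $\gamma b^{-1}\in U^-(R)$. The $\alpha$-coordinate on $U^-$ is an eigenfunction for conjugation by $T$, and it extends to such a function on $G^\circ$. It is therefore a sum of matrix coefficients going from a weight $\chi$ to the weight $\chi-\alpha$. Evaluating at $\gamma b^{-1}$ gives $w\val(c_\alpha)\ge\langle\alpha,\theta\rangle$.

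For (iii), let $J\subset R$ be the ideal of elements with $\val>p^{-n-1}$. By (i), $c_\alpha\in J$ for every $\alpha$ involving $\alpha_i$. Hence $\gamma\in P_{\omega_i}(R/J)$, so $\tau(g)P_{\omega_i}\equiv gP_{\omega_i}$ modulo $J$. Now apply \eqref{eq:descent} to the coordinates of $gP_{\omega_i}$ in an affine chart of $G^\circ/P_{\omega_i}$ defined over $k$.
\end{proof}

\section{Semistability in positive characteristic}

\subsection{Frobenius depth}

\begin{definition}\label{def:depth}
The \emph{depth} $n_j$ of $E$ at $G_j$ is the least $n\ge0$ such that $F^{n*}E'(G_j)$ is not semistable, and $n_j=\infty$ if there is no such $n$. We put $\delta_E=\sum_jp^{-n_j}\rho_j^\vee$, with $p^{-\infty}=0$.
\end{definition}

\para{Depth in terms of filtrations}
Pulling back by $F^n$ is the same as pulling back to the cover with function field $k(X')^{1/p^n}$, whose separable closure is $K_n$. The building $\cB$ is the product of the $\cB(G_j)$, and $\deg$ is the sum of the corresponding degrees. So Corollary~\ref{cor:sep} gives
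\begin{equation}\label{eq:depth}
n<n_j\quad\Longleftrightarrow\quad\deg\lambda\le0\text{ for all $K_n$-rational }\lambda\in\cB(G_j).
\end{equation}
In particular, $F^{N*}E$ is semistable if and only if $n_j>N$ for all $j$.

A different choice of $X'$ conjugates $d_E$ and $\delta_E$ by an element of the normalizer of $T$ in $G$. This does not affect the hypotheses below.

\subsection{Semistability under change of group}

\begin{theorem}\label{thm:main}
Let $f\colon G\to H$ be a homomorphism of reductive groups, and let $E$ be a $G$-bundle on $X$.
\begin{enumerate}
\item If $d_E$ is not $f$-adapted, then $E(H)$ is not semistable.
\item If $d_E$ is $f$-adapted, $E$ is semistable, and $\langle\beta,\delta_E\rangle<1$ for all weights $\beta$ of $T$ on $\h$, then $E(H)$ is semistable.
\end{enumerate}
\end{theorem}

The proof is in \ref{par:proof}. We first give a corollary and two examples.

\begin{corollary}\label{cor:uniform}
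If $d_E$ is $f$-adapted, $F^{N*}E$ is semistable and $h(f)<p^{N+1}$, then $E(H)$ is semistable.
\end{corollary}

\begin{proof}
The maximum of $\langle\beta,\delta_E\rangle$ is attained at a dominant weight $\beta$. There it is at most $p^{-N-1}\langle\beta,\rho^\vee\rangle<1$.
\end{proof}

\begin{example}[Tensor products]\label{ex:tensor}
Let $\mathcal E_1,\dots,\mathcal E_m$ be semistable vector bundles of ranks $r_i\ge2$ and depths $n_i$. For the tensor product homomorphism every degree is adapted. So $\mathcal E_1\otimes\dots\otimes\mathcal E_m$ is semistable whenever
\[\sum_i\frac{r_i-1}{p^{n_i}}<1 .\]
If all $r_i\le p$, then Theorem~\ref{thm:sharp} gives a counterexample for every list of ranks and depths that violates this inequality.
\end{example}

\begin{example}[Adjoint bundles]
Let $h_j$ be the Coxeter number of $G_j$. If $2h_j-2<p^{n_j}$ for all $j$, then $E(\g)$ is semistable. For type $E_8$ it suffices that $F^*E$ be semistable when $p\ge11$, and that $F^{5*}E$ be semistable in any characteristic.
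\end{example}

\para{Proof of Theorem~\ref{thm:main}}\label{par:proof}
We trivialize $E(H)$ over $K_0$ using the chosen point of $E$.

\smallskip\noindent\emph{Proof of part (i).}
The cocharacter $f(d_E)$ defines a $K_0$-rational filtration of $E(H)$. Its degree on $\h$ is $(d_E,d_g)_\h$, for any $g$. The linear form $(d_E,-)_\h$ is invariant under the Weyl group of $G^\circ$, so it vanishes on $\mathfrak a$. The degree is therefore $(d_E,d_E)_\h>0$, and Corollary~\ref{cor:sep} applies.

\smallskip\noindent\emph{Proof of part (ii).}
Let $x\in\cB(H)$ be $K_0$-rational, with integer jumps. We must show that $\deg_\h x\le0$. Fix $w>0$. By Proposition~\ref{prop:max} and Lemma~\ref{lem:convex}, the function $\Phi$ has a maximizer $\lambda$ on $\cC_w\subset\cB(G)$. Write $\lambda=g\theta$ with $\theta=\sum m_i\omega_i$ dominant. Fix the splitting $g\theta g^{-1}$, let $S\subset G_\Omega$ be the smallest torus through which it factors, and let $u$ be the symbol.

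\smallskip\noindent\emph{Step 1: $|\lambda|\le w|\rho^\vee|$, and the weights of $\lambda$ on $\h$ lie in $(-w,w)$.}
Suppose that $m_i>0$, with $\alpha_i$ a root of $G_j$. By Proposition~\ref{prop:symbol}(i), $g(\theta-\epsilon\omega_i)$ lies in $\cC_w$ for small $\epsilon>0$. Maximality and \eqref{eq:lin} give
\[\deg(g\omega_i)=(\omega_i,d_g)\ge(\omega_i,\theta)>0 .\]
By \eqref{eq:depth}, $g\omega_i$ is not $K_n$-rational for any $n<n_j$. Since $n_j\ge1$, Proposition~\ref{prop:symbol}(iii) gives $m_i\le wp^{-n_j}$.

This proves the bound on $|\lambda|$. If $\beta$ is a weight of $\h$ and $\beta^+$ is its dominant conjugate, then
\[\langle\beta,\theta\rangle\le\langle\beta^+,\theta\rangle\le w\langle\beta^+,\delta_E\rangle<w .\]
The set of weights of $\h$ is stable under $\beta\mapsto-\beta$, so the claim follows.

\smallskip\noindent\emph{Step 2: passing to the graded bundle.}
On a suitable cover, $\lambda$ defines a parabolic reduction of $E'$. Let $E_0$ be the $G^\circ$-bundle induced from its Levi quotient. Then $E_0(V)=\gr_\lambda E(V)$ and $d_{E_0}=d_E$, and the splitting trivializes $E_0$ over $\Omega$. Write $\deg^0$ for degrees computed on $E_0$.

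Choose a maximal torus of $H_\Omega$ that splits both $x$ and $f(\lambda)$. Conjugate it by an element of the unipotent radical of $P_{f(\lambda)}$ to a torus $T'\supset f(S)$, and let $\bar x$ be the corresponding conjugate of $x$. On each representation of $H^\circ$, the filtration $\bar x$ is the one induced by $x$ on $\gr_\lambda$.

Apply Lemma~\ref{lem:RR} to the filtration $\bar x$ of the $G^\circ$-module $\h$, and put $\nu=\nu(\bar x)\in\cB(G)$. Since $d_{E_0}$ is $f$-adapted, Lemmas~\ref{lem:deg}(ii) and~\ref{lem:RR} give
\begin{equation}\label{eq:chain}
\deg_\h x\le\deg^0_\h\bar x\le\deg^0\nu,\qquad|\nu|\le C,
\end{equation}
where $C$ does not depend on $w$.

\smallskip\noindent\emph{Step 3: $u\in P_\nu(R)$.}
As $x$ is $K_0$-rational, the operators $\partial_a$ preserve it on a faithful representation of $H^\circ$. By Proposition~\ref{prop:symbol}(ii), $f(u)$ preserves $\bar x$. That is, $f(u)\in P_{\bar x}(R)$.

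Lift each $c'_\alpha$ to $\widetilde R$ using the same monomials, and let $\tilde u\in G^\circ(\widetilde R)$ be the resulting lift of $u$. In every representation, the coefficient of $t^a$ in $\tilde u$ has $\lambda$-weight exactly $-w|a|$. Moreover, $f(\tilde u)$ lies in the group directly spanned by the root subgroups of $(H_\Omega,T')$ for the roots $\beta$ with $\langle\beta,f(\lambda)\rangle<0$. Let $e_\beta\in\widetilde R$ be its root coordinates. Expressing them by matrix coefficients, as in the proof of Proposition~\ref{prop:symbol}, we see that $e_\beta$ is homogeneous of degree $-\langle\beta,f(\lambda)\rangle/w$. By Step~1 this degree is less than $1$. Hence $e_\beta$ vanishes in $\widetilde R$ as soon as it vanishes in $R$.

Inside this unipotent group, $P_{\bar x}$ is cut out by the vanishing of the coordinates with $\langle\beta,\bar x\rangle<0$. We conclude that $f(\tilde u)\in P_{\bar x}(\widetilde R)$.

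Thus every specialization of $\tilde u$ to a point of $G^\circ(\Omega)$ fixes $\bar x$. By Lemma~\ref{lem:RR}(i) it fixes $\nu$. The element $\tilde u$ is defined over a polynomial ring over $\Omega$, which is reduced. Therefore $\tilde u\in P_\nu(\widetilde R)$, and so $u\in P_\nu(R)$.

\smallskip\noindent\emph{Step 4: moving in the direction $\nu$.}
The torus $S$ fixes $\bar x$, so $S\subset P_\nu$. Choose a maximal torus of $P_\nu$ containing $S$. We may then change $g$, keeping the splitting of $\lambda$ and hence $u$, so that $\nu=g\theta'$ and $\theta+\epsilon\theta'$ is dominant for all small $\epsilon\ge0$.

Let $\alpha>0$ satisfy $\langle\alpha,\theta'\rangle>0$. Step~3 gives $c'_\alpha=0$, so $\langle\alpha,\theta\rangle<w\val(c_\alpha)$. By Proposition~\ref{prop:symbol}(i), it follows that $\lambda+\epsilon\nu\in\cC_w$ for small $\epsilon>0$.

On $\g_\Omega$, this filtration is the refinement of $\lambda$ by the filtration $\nu$ of $\gr_\lambda$. Hence $\deg(\lambda+\epsilon\nu)=\deg\lambda+\epsilon\deg^0\nu$, and maximality of $\lambda$ gives $\deg^0\nu\le(\lambda,\nu)$. With \eqref{eq:chain} and Step~1 we obtain
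\[\deg_\h x\le|\lambda|\,|\nu|\le C|\rho^\vee|\,w .\]
Letting $w\to0$ finishes the proof.\qed

\section{Optimality}\label{sec:sharp}

\subsection{Bundles from filtrations}

\para{Setup}
In this subsection $G$ is connected and semisimple. Let $K=k(z)$, let $q$ be a power of $p$, and put $y=z^{1/q}$. Fix $g\in G(k[y])$ and cocharacters $\lambda_1,\dots,\lambda_r$ of $G$. For a representation $V$ and a $K$-subspace $A\subset V_K$, put
\[\sigma(A)=\sum_j\wt\bigl(\det(g^{-1}A),\lambda_j\bigr)\in\mathbb Z .\]

\begin{lemma}\label{lem:real}
Suppose given finitely many representations $V$ such that $\sigma(A)<0$ for all $0\ne A\ne V_K$. Suppose also given finitely many $K$-subspaces $A_i$, of arbitrary representations, with $\sigma(A_i)>0$. Then there are a separable cover $C\to\mathbb P^1$ and a generically trivialized $G$-bundle $E$ on $C$ such that each $E(V)$ is semistable and each $A_i$ has positive degree.
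\end{lemma}

\begin{proof}
Let $m$ and $D$ be positive integers, with $D$ prime to $p$. Choose $rD$ distinct points $v\in\mathbb A^1(k)$, and assign $D$ of them to each $\lambda_j$. Put $\mu_v=g(v)\lambda_jg(v)^{-1}$, where $g(v)$ is the value at $y=v^{1/q}$. Let $C$ be the cyclic cover obtained by taking a $D$-th root of $\prod(z-v)$, and let $\pi_v$ be a uniformizer at its unique point above $v$.

Modify the trivial bundle at these points by $\mu_v(\pi_v)^{-m}$, and call the result $E$. If $V=\bigoplus V_c$ is the grading by $\mu_v$, then the stalk of $E(V)$ above $v$ is $\bigoplus\pi_v^{-mc}V_c\otimes\mathcal O$.

Let $A$ be a $K$-subspace of one of the representations involved. Let $\xi$ be a generator of $\det A$ whose entries are coprime polynomials in $z$, and let $b=b(A)$ be their largest degree. Above $v$, the section $\xi$ has order $\min_c(D\operatorname{ord}_v\xi_c+mc)$. If $D/m$ is large, independently of $A$, this equals $m\wt(\xi(v),\mu_v)$. Thus, with degrees divided by $D$,
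\[\deg A=-b+\frac mD\sum_v\wt(\xi(v),\mu_v).\]
The entries of $g^{-1}\xi$ are polynomials in $y$ of degree at most $qb+C_1$. So $\wt(\xi(v),\mu_v)$ equals $\wt(g^{-1}\xi,\lambda_j)$ at all but at most $qb+C_1$ of the points assigned to $\lambda_j$. Therefore
\[|\deg A+b-m\sigma(A)|\le\frac{C_2m}{D}(1+b),\]
where $C_1$ and $C_2$ do not depend on $A$, $m$ or $D$.

Choose $m>b(A_i)$ for all $i$, and then choose $D$ large. Each $A_i$ has positive degree, and $\sigma(A)\le-1$ implies $\deg A<-b-m+(1+b)\le0$. Finally, $E(V)$ has degree $0$ and is equivariant for the Galois group of $C/\mathbb P^1$. Its maximal destabilizing subbundle therefore comes from a $K$-subspace. This proves the lemma.
\end{proof}

\subsection{Sharpness of the inequality}

\para{Two facts about reductive groups}\label{par:facts}
We use the following results.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $G$ be almost simple and simply connected, with Coxeter number at most $p$. Then there is a \emph{principal} homomorphism $\SL_2\to G$ whose restriction to the diagonal torus is $2\rho^\vee$ \cite[\S2]{Se}.
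\item Let $H$ be a product of general linear groups and of simply connected almost simple groups not of type $A$, and let $p$ be good for $H$. Then the orbit maps of nilpotent elements of $\h$ are separable \cite[\S2]{Ja2}.
\end{enumerate}

\begin{theorem}\label{thm:sharp}
Suppose that $p$ is at least the Coxeter number of every $G_j$ and is good for $H$. Let $n_j\in\{1,2,\dots,\infty\}$, and put $\delta=\sum p^{-n_j}\rho_j^\vee$. If $\langle\beta,\delta\rangle\ge1$ for some weight $\beta$ of $\h$, then on some curve there is a $G$-bundle $E$ with $d_E=0$ and depths $n_j$ such that $E(H)$ is not semistable.
\end{theorem}

\begin{proof}
Let $n$ be the largest finite $n_j$, and put $q=p^n$. For finite $n_j$, let $\phi_j$ be a principal homomorphism to the simply connected cover of $G_j$. The maps $\phi_j\circ F^{n-n_j}$, together with the trivial maps for $n_j=\infty$, define a homomorphism $\phi\colon\SL_2\to G$ whose restriction to the diagonal torus is $2q\delta$. Put $\psi=f\circ\phi$. Then $\SL_2$ has a weight at least $2q$ on $\h$.

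By Corollary~\ref{cor:sep}, semistability of a bundle induced along $\psi$ depends only on the composite of $\psi$ with the map to the adjoint group of $H^\circ$. This composite lifts to the simply connected cover. So when testing semistability we may assume that $H$ is as in \ref{par:facts}(b). The nonzero weights on $\h$ are unchanged.

Write $x_-(c)=\sum c^lY^{(l)}$ for the negative root subgroup of $\SL_2$. Take a nonzero weight vector $Z_0\in\h$ of weight at least $2q$. Let $l<q$ be maximal with $Z=Y^{(l)}Z_0\ne0$. Then $Z$ has weight at least $2$, and in particular it is nilpotent. For $0<i<q$ we have
\[Y^{(i)}Z=\binom{i+l}{i}Y^{(i+l)}Z_0=0,\]
by maximality if $i+l<q$, and by Lucas' theorem otherwise. Hence $Y^{(i)}Z=0$ unless $q$ divides $i$. With $g=x_-(y)$, it follows that $gZ\in\h_K$.

Apply Lemma~\ref{lem:real} to $\SL_2$, this element $g$, and the single cocharacter $\lambda_1$ given by the positive coroot. Let $W$ be the standard representation. In $W^{[n-1]}$, the element $g$ sends the highest weight line to the span of $(1,z^{1/p})$, which is not defined over $K$. So every $K$-line in $W^{[n-1]}$ has $\sigma<0$. On the other hand, the lines spanned by $(1,z)\in W^{[n]}_K$ and by $gZ\in\h_K$ have $\sigma>0$. We obtain an $\SL_2$-bundle $E_1$ of depth exactly $n$ for which the line spanned by $gZ$ has positive degree.

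Let $E$ be induced from $E_1$ along $\phi$. Then $d_E=0$. If $n_j=\infty$, then $E'(G_j)$ is trivial. Otherwise $F^{(n_j-1)*}E'(G_j)$ is induced along $\phi_j$ from the semistable bundle $F^{(n-1)*}E_1$. It is semistable by Corollary~\ref{cor:uniform} with $N=0$, because $h(\phi_j)=h_j-1<p$. The next pull-back is destabilized by the image of a destabilizing filtration of $F^{n*}E_1$, by \eqref{eq:lin}. So $E$ has depths $n_j$.

It remains to destabilize $E_1(H)$. Regard a line in $\h_\Omega$ as a filtration with jumps $0$ and $1$, and apply Lemma~\ref{lem:RR} to the group $H$. The filtration $\nu(gZ)$ has positive degree. By equivariance under $\operatorname{Aut}(\Omega/k)$, the filtration $\nu(Z)$ is defined over $k$. The vector $gZ$ is a $K$-point of the orbit of $Z$, and the orbit map is smooth by \ref{par:facts}(b). Hence $gZ=g'Z$ for some $g'\in H(K_0)$. Thus $\nu(gZ)=g'\nu(Z)$ is $K_0$-rational, and Corollary~\ref{cor:sep} shows that $E_1(H)$ is not semistable.
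\end{proof}

\subsection{Restricted weights}

\para{Simple modules}
From now on $G$ is almost simple and simply connected, and $p$ is arbitrary. We use two theorems of Curtis and Steinberg \cite[II.3.15--3.17]{Ja1}. If $\chi_0$ is $p^n$-restricted, then $L(\chi_0)$ remains simple over the $n$-th Frobenius kernel of $G$. Moreover, $L(\chi_0+p^n\chi_1)=L(\chi_0)\otimes L(\chi_1)^{[n]}$ for every dominant $\chi_1$.

All bundles $E(V)$ have degree $0$. Hence $E(V)$ is semistable if and only if $E(L)$ is semistable for every composition factor $L$ of $V$. Also, for $\chi\neq0$ the form $(-,-)_{L(\chi)}$ is a positive multiple of $(-,-)$. So \eqref{eq:lin} gives
\begin{equation}\label{eq:unst}
E\text{ not semistable and }\chi\ne0\quad\Longrightarrow\quad E(L(\chi))\text{ not semistable.}
\end{equation}

\begin{proposition}\label{prop:restricted}
Let $n\ge1$. On some curve there is a $G$-bundle $E$ of depth $n$ such that $E(L(\chi))$ is semistable for every $p^n$-restricted weight $\chi$.
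\end{proposition}

\begin{proof}
Take $q=p^n$ and $g=\prod_{\alpha>0}x_{-\alpha}(y)$. Let $V$ be one of the finitely many $q$-restricted simple modules, and let $0\ne A\ne V_K$. We claim that $A'=g^{-1}A_\Omega$ is not $B$-stable.

Suppose that it is. Use the notation of \ref{par:taylor}, with $z_1=z$, and put $\gamma=g^{-1}\tau(g)\in U^-(R)$. Since $A$ is defined over $K$, we have $\gamma\,\tau(v)\in A'\otimes_\Omega R$ for all $v\in A'$. If $v$ is a weight vector, then the component of $\gamma\,\tau(v)$ of the same weight is $\tau(v)$, so $\tau(v)\in A'\otimes R$. These elements span $A'\otimes R$, because $\tau(v)\equiv v$. Hence $\gamma$ preserves $A'\otimes R$.

Put $\varepsilon=t_1^{1/q}$. Then
\[\gamma=g(y)^{-1}g(y+\varepsilon)=\prod_{\alpha>0} x_{-\alpha}\bigl(b_\alpha\varepsilon+O(\varepsilon^2)\bigr),\]
where $b_\alpha\in k[y]$ and $b_\alpha(0)=1$. For $i<n$, the coefficient of $\varepsilon^{p^i}$ in $\gamma$ is $\sum_\alpha b_\alpha^{p^i}Y_\alpha^{(p^i)}$ plus a linear combination of products of operators $Y_\alpha^{(l)}$ with $l<p^i$. The terms of the first sum have distinct $T$-weights. By induction on $i$, the space $A'$ is stable under all $Y_\alpha^{(l)}$ with $l<q$. Being also $B$-stable, it is stable under the $n$-th Frobenius kernel. This contradicts simplicity and proves the claim.

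Choose cocharacters $\eta_1,\dots,\eta_l$ of $B$ whose images generate $B$. As the list $(\lambda_j)$, take $2\rho^\vee$ together with $m_0$ copies of each of $\pm\eta_1,\dots,\pm\eta_l$. The integer $\wt(\det A',\eta_i)+\wt(\det A',-\eta_i)$ is at most $0$, and it vanishes exactly when $\eta_i$ preserves $A'$. By the claim, for large $m_0$ we have $\sigma(A)<0$ for all $V$ and $A$ as above.

Let $\varpi$ be a fundamental weight, and let $v_+$ be a highest weight vector of $L(\varpi)^{[n]}$. On this module $g$ acts through $g_1=\prod x_{-\alpha}(z)\in G(K)$. So $gv_+$ spans a $K$-line, and this line has $\sigma=q\langle\varpi,2\rho^\vee\rangle>0$.

Lemma~\ref{lem:real} now gives a bundle $E$ such that all the $E(V)$ are semistable and this line has positive degree. The line is the highest weight line of the reduction of $F^{n*}E$, defined by $g_1$, to the maximal parabolic subgroup of $\varpi$. So $F^{n*}E$ is not semistable. Since $L(\varpi)^{[n-1]}$ is $q$-restricted, $F^{(n-1)*}E$ is semistable by \eqref{eq:unst}. Thus $E$ has depth $n$.
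\end{proof}

\begin{theorem}\label{thm:tri}
Let $V$ be a representation of $G$ and let $1\le n<\infty$.
\begin{enumerate}
\item If $\Ht(V)<p^n$, then $E(V)$ is semistable for every $E$ of depth $n$.
\item If some composition factor of $V$ is not $p^n$-restricted, then $E(V)$ is unstable for every $E$ of depth $n$.
\item Otherwise there is a bundle $E$ of depth $n$ on a curve with $E(V)$ semistable. If $p$ is at least the Coxeter number, there is also one with $E(V)$ unstable.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Corollary~\ref{cor:uniform}. In (ii), some composition factor has the form $L(\chi_0)\otimes L(\chi_1)^{[n]}$ with $\chi_1\ne0$. By \eqref{eq:unst}, $F^{n*}E(L(\chi_1))$ has a subsheaf of positive degree. So does its tensor product with the degree $0$ bundle $E(L(\chi_0))$. Part (iii) follows from Proposition~\ref{prop:restricted}, and from Theorem~\ref{thm:sharp} with $H=\GL(V)$.
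\end{proof}

\begin{corollary}\label{cor:rank}
For every $p$ and every $N\ge0$ there is a vector bundle $\mathcal E$ of rank less than $p^{2p^{2N}}$ on a curve such that $F^{N*}\mathcal E$ is semistable and $\mathcal E\otimes\mathcal E$ is not.
\end{corollary}

\begin{proof}
Put $m=2p^N$, $a=p-1$ and $G=\SL_m$, and let $\rho$ be half the sum of the positive roots. The Steinberg module $\mathrm{St}=L(a\rho)$ has dimension $p^{m(m-1)/2}$, and its character is given by Weyl's formula \cite[II.3.18]{Ja1}. Let $E$ be as in Proposition~\ref{prop:restricted} with $n=N+1$, and put $\mathcal E=E(\mathrm{St})$. The module $\mathrm{St}^{[N]}$ is simple and $p^n$-restricted, so $F^{N*}\mathcal E$ is semistable.

Adding $a$ boxes to each of the $m$ rows of the partition $(a(m-1),\dots,a,0)$ adds a horizontal strip. By Pieri's rule, the simple module $V(a\rho)$ in characteristic $0$ occurs in $V(a\rho)\otimes\operatorname{Sym}^{am}$. As $V(a\rho)$ is self-dual, $\operatorname{Sym}^{am}$ occurs in $V(a\rho)^{\otimes2}$. Comparing characters, we see that $L(am\varpi_1)$ is a composition factor of $\mathrm{St}\otimes\mathrm{St}$, where $\varpi_1$ is the first fundamental weight. Since $am\ge p^{N+1}$, Theorem~\ref{thm:tri}(ii) shows that $\mathcal E\otimes\mathcal E$ is not semistable.
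\end{proof}

\end{document}
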